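\documentclass[a4paper,UKenglish,numberwithinsect,cleveref]{lipics-v2021}
\usepackage{mathtools}
\hypersetup{hidelinks}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{plain}
\nolinenumbers
\hideLIPIcs

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\W}{\mathsf W}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\pSSS}{\mathsf{pSSS}}
\newcommand{\pF}{\mathsf{pF}}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\SolPG}[1]{\mathsf{Sol}_{#1}\mathsf{PG}}
\newcommand{\NilPG}[1]{\mathsf{Nil}_{#1}\mathsf{PG}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dom}{dom}

\title{Simpler Proofs for Parameterized Subset Sum over Integers and Permutation Groups}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Simpler proofs for parameterized subset sum}
\authorrunning{Claude}
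\Copyright{}
\ccsdesc[500]{Theory of computation~Parameterized complexity and exact algorithms}
\keywords{Subset sum, W-hierarchy, permutation groups, characters, polynomial maps}

\begin{document}
\maketitle

\begin{abstract}
We give simpler proofs of Lohrey's recent theorems on parameterized subset
sum. For binary-encoded integers, membership in $\W[2]$ follows by dividing
by powers of two and rounding on the circle; no carries are needed. The same
rounding, applied to characters, gives membership in $\W[2d]$ for permutation
groups of derived length $d$. For fixed nilpotency class, we obtain the
reduction to abelian permutation groups by a change of basis in an integer
lattice and Newton interpolation, without free nilpotent groups, Hall
coordinates or the Magnus embedding. Finally, we prove $\W[2]$-hardness for
permutation $2$-groups by a reduction that has no gadgets for order or
consistency.
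\end{abstract}

\section{Introduction}

In the parameterized subset sum problem $\pSSS[\Z]$ one is given a list of
binary-encoded integers, a target and a parameter $k$, and has to decide
whether $k$ entries of the list add up to the target. Downey and Fellows
\cite{DF95b} proved that the problem is $\W[1]$-hard, and Buss and Islam
\cite{BI07} placed it in $\W[3]$. Abboud, Lewi, and Williams \cite{ALW14}
obtained membership in $\W[1]$ under a circuit lower-bound hypothesis. The
analogous questions for products of permutations were studied by Cai, Chen,
Downey, and Fellows \cite{CCDF97} and by Lohrey and Rosowski \cite{LR25}.

Lohrey \cite{Loh26} recently proved that $\pSSS[\Z]$ belongs to $\W[2]$,
together with three theorems on permutation groups. We reprove all four
theorems at their original strength, and use no result of \cite{Loh26} in
doing so.

For the integers (\cref{thm:integers}), the proof in \cite{Loh26} makes the
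numbers nonnegative, writes them in base $k+1$, recovers the carries from the
digits and compares adjacent digit positions. We use instead that a nonzero
integer, divided by a suitable power of two, equals $1/2$ modulo $1$. An error
of $1/2$ remains visible after each summand has been rounded to one of $3k$
arcs of the circle. As in \cite{Loh26}, each bad pattern is then excluded by
one clause. Testing a sum by scaling and rounding the summands is a known
technique in communication complexity; see Viola \cite{Vio15} and Apon, Katz,
and Malozemoff \cite{AKM13}.

The second theorem puts subset sum for permutation groups of derived length $d$
into $\W[2d]$ (\cref{thm:solvable}). We keep the induction along the derived
series from \cite{Loh26}, but let the group act on the \emph{characters} of
the orbits of an abelian normal subgroup, as in Clifford theory \cite{Cli37}.
This action is dual to the one used in \cite{Loh26}. Under it, each factor of
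a product just adds a constant on the circle, so the rounding test applies
directly. This replaces both the affine product formula of \cite{Loh26} and
its CNFs for abelian groups, which are built from Smith normal forms, carries
and a distributive expansion.

The third theorem reduces subset sum for permutation groups of fixed
nilpotency class to the abelian case, and hence puts it into $\W[2]$
(\cref{thm:nilpotent}). It has by far the longest proof in \cite{Loh26}. We
follow the plan of first describing the solutions by polynomial congruences of
bounded degree. The existence of such congruences was shown by Podkorytov
\cite[Theorem~9.1]{Pod24}. Both \cite{Pod24} and \cite{Loh26} obtain them from
coordinates in a free nilpotent group. We stay in the given finite group $G$:
one linear substitution and one interpolation turn an equation over $G$ into
an equation of the same form over $[G,G]$. The resulting degree bound is
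$(d+2)^d$ for class $d$, whereas these papers obtain $d$. This affects only
the exponent of the polynomial running time. We also replace the types and
injections in the final reduction of \cite{Loh26} by a count of incidences.

The last theorem is $\W[2]$-hardness for permutation $2$-groups
(\cref{thm:hardness}). From \cite{Loh26} we take the idea of reducing from
\textsc{Set Cover} with one dihedral group for each element of the universe,
and of evaluating a nested word in it in the manner of Barrington
\cite{Bar89}. The reduction in \cite{Loh26} uses three further gadgets to
force every short factorization to have the intended shape. We observe that
the shape is irrelevant: it suffices to bound the number of distinct
generators that occur.

\section{Preliminaries}

\subsection{General notations}

We use $\N=\{0,1,\ldots\}$ and $[i,j]=\{z\in\Z:i\le z\le j\}$. The truth value
of a condition $C$ is $\mathbf 1[C]\in\{0,1\}$. The \emph{circle} is the
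additive group $\T=\Q/\Z$, and $\|z\|$ is the distance from $z$ to the nearest
integer. For $a\in\N^m$ and $y=(y_1,\ldots,y_m)$ let $|a|=\sum_i a_i$ and
$\binom ya=\prod_i\binom{y_i}{a_i}$.

\subsection{Parameterized complexity}

We refer to \cite{FG06} for fpt-reductions and the $\W$-hierarchy. A formula
of \emph{rank} $0$ is a literal or a truth constant. For $d\ge1$, a formula of
rank $d$ is a conjunction of disjunctions of formulas of rank $d-1$. Thus CNFs
have rank $1$. A formula of smaller rank can be read as one of rank $d$, and
for $d\ge1$ the formulas of rank $d$ are closed under conjunction.

A formula of rank $d\geq1$ is a circuit of depth and weft at most $2d$.
Deciding whether it has a satisfying assignment with exactly $k$ true
variables, with parameter $k$, is therefore in $\W[2d]$ by the definition of
this class.

\subsection{Groups and permutation groups}\label{sec:groups}

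Commutators are $[g,h]=g^{-1}h^{-1}gh$. The derived series of $G$ is
$G^{(0)}=G$, $G^{(i+1)}=[G^{(i)},G^{(i)}]$, and we write $G'=G^{(1)}$. The
lower central series is $\gamma_0=\gamma_1=G$ and
$\gamma_{i+1}=[\gamma_i,G]$ for $i\ge1$. It satisfies
$[\gamma_i,\gamma_j]\le\gamma_{i+j}$ for all $i,j\ge0$. The group is
\emph{$d$-step nilpotent} if $\gamma_{d+1}=1$, which implies $G^{(d)}=1$.

Permutations act on the right and are given by their tables of values.
Permutation groups are given by generators. We use two classical algorithmic
facts.
\begin{itemize}
\item Membership in a permutation group can be tested in polynomial time, and
its orbits (with transversals), its derived subgroup and the pointwise
stabilizer of a given set can be computed in polynomial time
\cite{FHL80,Ser03}.
\item From generators of a finite-index subgroup of $\Z^m$ one can compute a
basis in polynomial time \cite{KB79}.
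\end{itemize}
Suppose that all prime powers dividing $q$ are at most $b$. By the Chinese
remainder theorem, $(\Z/q\Z)^N$ then acts faithfully on at most $Nb^2$ points,
with one cycle for each coordinate and each maximal prime power dividing $q$.
One can convert between vectors and permutations in time $\poly(N,b)$. We call
this the \emph{cycle representation}.

\section{Subset sum and factorization}\label{sec:problems}

\begin{problem}[parameterized subset sum, $\pSSS$]~\\
Input: group elements $g_1,\ldots,g_m,h$ and $k\in[1,m]$.\\
Parameter: $k$.\\
Question: Is $h=g_{j_1}\cdots g_{j_k}$ for some $1\le j_1<\cdots<j_k\le m$?
\end{problem}
In the \emph{factorization problem} $\pF$, the number $k\ge1$ and the indices
$j_1,\ldots,j_k\in[1,m]$ are unrestricted. The variants $\pSSS_\le$ and
$\pF_\le$ ask for at most $k$ factors. The suffix $[\Z]$ means that the
elements are binary-encoded integers. The suffixes $[\SolPG d]$, $[\NilPG d]$
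and $[\mathsf{NilPG}]$ mean that they lie in $\Sym(n)$ and that
$G=\langle g_1,\ldots,g_m\rangle$ satisfies $G^{(d)}=1$, is $d$-step
nilpotent, or is nilpotent, respectively.

Writing the list $k$ times in a row reduces $\pF$ to $\pSSS$ and $\pF_\le$ to
$\pSSS_\le$. Appending $k$ identity elements reduces $\pF_\le$ to $\pF$ and
$\pSSS_\le$ to $\pSSS$ (cf.~\cite{LR25}). Neither operation changes $G$. Hence
our upper bounds for $\pSSS$ and our lower bound for $\pF_\le$ hold for all
four variants.

A \emph{selection} is a tuple $(j_1,\ldots,j_k)\in[1,m]^k$. We encode it by
the truth assignment $x_{r,j}=\mathbf 1[j=j_r]$, where $r\in[1,k]$ and
$j\in[1,m]$. A formula \emph{expresses} a property of selections if it is
satisfied by the encoding of a selection exactly when that selection has the
property. The assignments with $k$ true variables that satisfy the CNF
\begin{equation}\label{eq:selection}
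 \bigwedge_{r=1}^k\bigvee_{j=1}^m x_{r,j}\ \wedge\
 \bigwedge_{r=1}^{k-1}\ \bigwedge_{j\ge j'}(\neg x_{r,j}\vee\neg x_{r+1,j'})
\end{equation}
are the encodings of the strictly increasing selections. To put a subset sum
problem into $\W[2d]$, it is thus enough to construct in fpt-time a formula of
rank $d$ that expresses $g_{j_1}\cdots g_{j_k}=h$, and to conjoin it with
\eqref{eq:selection}.

\section{Subset sum for integers}

Let $z_1,\ldots,z_s,t\in\T$ with $s\ge1$. Partition $\T$ into the $3s$
\emph{arcs} $[\frac{i}{3s},\frac{i+1}{3s})$, and define the condition
\[
 \Test(z_1,\ldots,z_s;t)\ =\
 \bigwedge_{\substack{\text{arcs }J_1,\ldots,J_s\\ t\notin J_1+\cdots+J_s}}
 \ \bigvee_{r=1}^s\ (z_r\notin J_r).
\]
It consists of at most $(3s)^s$ disjunctions.

\begin{lemma}\label{lem:test}
$\Test(z_1,\ldots,z_s;t)$ is true if $\sum_r z_r=t$, and false if
$\|\sum_r z_r-t\|\ge1/3$.
\end{lemma}

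\begin{proof}
Let $J_r$ be the arc containing $z_r$. The condition says that $t$ lies in
$J_1+\cdots+J_s$, which is a half-open interval of length $1/3$ containing
$\sum_r z_r$.
\end{proof}

\begin{theorem}\label{thm:integers}
$\pSSS[\Z]\in\W[2]$.
\end{theorem}

\begin{proof}
Let $a_1,\ldots,a_m$ be the list and $t$ the target, and let $\ell\ge1$ be
minimal with $2^\ell>|t|+k\max_j|a_j|$. For a selection put
$\delta=\sum_r a_{j_r}-t$. If $\delta\ne0$, then $\delta$ is an odd multiple
of $2^{p-1}$ for some $p\in[1,\ell]$, and so $\|\delta/2^p\|=1/2$. By
\cref{lem:test},
\[
 \delta=0\quad\Longleftrightarrow\quad
 \bigwedge_{p=1}^{\ell}
 \Test\Bigl(\frac{a_{j_1}}{2^p},\ldots,\frac{a_{j_k}}{2^p};\frac t{2^p}\Bigr).
\]
Replace each condition $a_{j_r}/2^p\notin J$ by the disjunction of all
$x_{r,j}$ with $a_j/2^p\notin J$. The result is a CNF with at most
$\ell(3k)^k$ clauses that expresses $\delta=0$, and each clause is computable
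in polynomial time.
\end{proof}

\section{Subset sum for solvable permutation groups}

\subsection{The action on characters}

Let $A\unlhd G\le\Sym(\Omega)$ with $A$ abelian, and fix a point $o_\Delta$ in
each $A$-orbit $\Delta$. Since $A$ is normal, $G$ permutes these orbits. A
\emph{character} of $\Delta$ is a map $\chi:\Delta\to\T$ with
$\chi(o_\Delta)=0$ such that
\begin{equation}\label{eq:character}
 \text{for every $a\in A$, the difference $\chi(\alpha^a)-\chi(\alpha)$ is
 independent of $\alpha\in\Delta$.}
\end{equation}
Let $\widehat\Omega$ be the set of all characters of all $A$-orbits.

\begin{lemma}\label{lem:characters}
The following hold.
\begin{enumerate}[\rm (1)]
\item We have $|\widehat\Omega|=|\Omega|$. For distinct points $\alpha,\beta$
of an orbit $\Delta$, some character $\chi$ of $\Delta$ satisfies
$\|\chi(\alpha)-\chi(\beta)\|\ge1/3$.
\item There are an action $\chi\mapsto\chi^g$ of $G$ on $\widehat\Omega$, in
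which $A$ acts trivially, and constants $c(\chi,g)\in\T$ with the following
property. If $\chi$ is a character of $\Delta$, then $\chi^g$ is a character
of $\Delta^g$ and
\begin{equation}\label{eq:shift}
 \chi^g(\alpha^g)=\chi(\alpha)+c(\chi,g)\qquad(\alpha\in\Delta).
\end{equation}
\item Given $A$ and $g\in G$, the set $\widehat\Omega$ and all $\chi^g$ and
$c(\chi,g)$ are computable in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $a\mapsto o_\Delta^a$ identifies $\Delta$ with the abelian group
$A/\operatorname{Stab}_A(o_\Delta)$, and the characters of $\Delta$ become its
homomorphisms to $\T$. So there are $|\Delta|$ of them, they separate points,
and they are closed under integer multiples. It remains to note that an
element of $\T$ of order $N\ge2$ has the multiple
$\lfloor N/2\rfloor/N$, which lies between $1/3$ and $1/2$.

(2) The map $\alpha^g\mapsto\chi(\alpha)$ on $\Delta^g$ satisfies
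\eqref{eq:character}, because $(\alpha^g)^a=(\alpha^{gag^{-1}})^g$ and
$gag^{-1}\in A$. Adding the unique constant $c(\chi,g)$ that makes it vanish at
$o_{\Delta^g}$ gives a character $\chi^g$. It is the only character of
$\Delta^g$ for which $\chi^g(\alpha^g)-\chi(\alpha)$ is constant. This
uniqueness yields $(\chi^g)^{g'}=\chi^{gg'}$, and together with
\eqref{eq:character} it yields $\chi^a=\chi$ for $a\in A$.

(3) A transversal gives the group table of
$A/\operatorname{Stab}_A(o_\Delta)$. We list the homomorphisms to $\T$ by
adjoining one element $a$ at a time to a subgroup $B$, starting with $B=1$. If
$e\ge1$ is minimal with $a^e\in B$, then the extensions of $\varphi:B\to\T$
correspond to the $e$ solutions $z\in\T$ of $ez=\varphi(a^e)$. All values are
multiples of $1/|\Delta|$. The construction in (2) is explicit.
\end{proof}

\subsection{Constructing formulas for product evaluation}

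\begin{lemma}\label{lem:evaluation}
Fix $d\ge0$. Let $g_1,\ldots,g_m\in\Sym(\Omega)$ generate a group $G$ with
$G^{(d)}=1$, and let $n=|\Omega|$, $s\in[0,k]$ and $\alpha,\beta\in\Omega$. A
formula of rank $d$ that expresses $\alpha^{g_{j_1}\cdots g_{j_s}}=\beta$ can
be constructed in time $f(k)\cdot\poly(m,n)$ for a computable function $f$.
For $d=0$ this formula is a constant.
\end{lemma}

\begin{proof}
For $d=0$ take $\mathbf 1[\alpha=\beta]$. For $d\ge1$ apply
\cref{lem:characters} with $A=G^{(d-1)}$. Let $\Delta$ be the $A$-orbit of
$\alpha$ and let $\chi$ be a character of $\Delta$. For a selection put
$g=g_{j_1}\cdots g_{j_s}$ and $\chi_r=\chi^{g_{j_1}\cdots g_{j_r}}$ for
$r\in[0,s]$. The group induced by $G$ on $\widehat\Omega$ has derived length
at most $d-1$. By induction we obtain, for all $r\in[0,s]$ and
$\psi\in\widehat\Omega$, a formula $E_{\chi,r,\psi}$ of rank $d-1$ that
expresses $\chi_r=\psi$.

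Put $z_r=c(\chi_{r-1},g_{j_r})$ for $r\in[1,s]$. If $\beta$ lies in
$\dom\chi_s=\Delta^g$, put also $z_{s+1}=-\chi_s(\beta)$. In this case, $s$
applications of \eqref{eq:shift} give
\[
 \chi_s(\alpha^g)-\chi_s(\beta)=\chi(\alpha)+z_1+\cdots+z_{s+1}.
\]
When $\chi$ runs through the characters of $\Delta$, the character
$\chi_s=\chi^g$ runs through those of $\Delta^g$. By \cref{lem:test} and
\cref{lem:characters}(1), we therefore have $\alpha^g=\beta$ if and only if
every character $\chi$ of $\Delta$ satisfies
\begin{equation}\label{eq:evaluation}
 \beta\in\dom\chi_s\quad\text{and}\quad
 \Test\bigl(z_1,\ldots,z_{s+1};-\chi(\alpha)\bigr).
\end{equation}
In \eqref{eq:evaluation}, replace the conditions $\beta\in\dom\chi_s$,
$z_r\notin J$ (for $r\le s$) and $z_{s+1}\notin J$ by
\[
 \bigvee_{\psi:\ \beta\in\dom\psi}\!\!E_{\chi,s,\psi},\qquad
 \bigvee_{\psi,j:\ c(\psi,g_j)\notin J}\!\!(x_{r,j}\wedge E_{\chi,r-1,\psi}),
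 \qquad
 \bigvee_{\substack{\psi:\ \beta\in\dom\psi\\ -\psi(\beta)\notin J}}
 \!\!E_{\chi,s,\psi},
\]
respectively. All terms of these disjunctions have rank $d-1$. (For $d=1$, the
term $x_{r,j}\wedge E_{\chi,r-1,\psi}$ simplifies to a variable or a constant.)
The conjunction over all $\chi$ is thus a formula of rank $d$. It has at most
$n(1+(3k+3)^{k+1})$ disjunctions with at most $(km+1)n$ terms each. The time
bound follows, since the recursion has constant depth and
$|\widehat\Omega|=n$.
\end{proof}

\begin{theorem}\label{thm:solvable}
$\pSSS[\SolPG d]\in\W[2d]$ for each fixed $d\ge1$.
\end{theorem}

\begin{proof}
Take the conjunction over all $\alpha\in[1,n]$ of the formulas from
\cref{lem:evaluation} with $s=k$ and $\beta=\alpha^h$. It has rank $d$ and
expresses $g_{j_1}\cdots g_{j_k}=h$.
\end{proof}

\section{Nilpotent permutation groups of fixed class}

Throughout this section, $d\ge1$ is a constant.

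\subsection{Newton interpolation in nilpotent groups}

Let $G$ be a finite $d$-step nilpotent group. We call a map $\Z^m\to G$
\emph{polynomial} if it is a pointwise product of maps $y\mapsto c^{p(y)}$,
where in each factor $p\in\Q[y]$ is integer-valued on $\Z^m$ and, for some
$i\ge0$, we have $c\in\gamma_i$ and $\deg p\le i$. Polynomial maps are closed
under pointwise products and inverses. The next two lemmas belong to the
classical theory around the Hall--Petresco formula; see Leibman \cite{Lei98}.
For completeness we prove them, using the cube groups of Host and Kra as in
Green and Tao \cite[Section~6]{GT12}.

\begin{lemma}\label{lem:cube}
Let $f:\Z^m\to G$ be polynomial and $a\in\N^m$. If $f(b)=1$ for all
$b\in\N^m$ with $|b|<|a|$, then $f(a)\in\gamma_{|a|}$.
\end{lemma}

\begin{proof}
Write $a=v_1+\cdots+v_r$ with $r=|a|$ standard basis vectors, and put
$F(\omega)=f(\sum_i\omega_iv_i)$ for $\omega\in\{0,1\}^r$. Then $F(\omega)=1$
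unless $\omega=(1,\ldots,1)$. For $S\subseteq[1,r]$ let
$\omega_S=\prod_{i\in S}\omega_i$, and let $K_S$ be the group of all maps
$\omega\mapsto c^{\omega_S}$ with $c\in\gamma_{|S|}$. List the subsets of
$[1,r]$ as $S_1,\ldots,S_{2^r}$ by nondecreasing size, and let
$N_i=\langle K_{S_j}:j\ge i\rangle$. The identity
$[c^{\omega_S},c'^{\,\omega_T}]=[c,c']^{\omega_{S\cup T}}$ gives
$[K_S,K_T]\le K_{S\cup T}$. Hence each $N_i$ is normal in $N_1$, and
$N_i=K_{S_i}N_{i+1}$ for $i<2^r$.

By M\"obius inversion, an integer-valued polynomial of degree at most $e$
agrees on $\{0,1\}^r$ with an integer combination of the $\omega_S$ with
$|S|\le e$. Thus $F\in N_1$. Suppose that $F\in N_i$ with $i<2^r$, and write
$F=c^{\omega_{S_i}}F'$ with $F'\in N_{i+1}$. At the indicator vector of $S_i$,
the map $F$ has value $1$. So does $F'$, because no later set is contained in
$S_i$. Hence $c=1$ and $F\in N_{i+1}$. We conclude that $F\in K_{[1,r]}$, and
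so $f(a)=F(1,\ldots,1)\in\gamma_r$.
\end{proof}

Let $M=\{a\in\N^m:|a|\le d\}$, so that $|M|\le(m+1)^d$. Fix a linear order
$\prec$ on $M$ along which $|a|$ is nondecreasing. Products over $M$ are taken
in this order.

\begin{lemma}\label{lem:newton}
Let $f:\Z^m\to G$ be polynomial. For $a\in M$ define recursively
\begin{equation}\label{eq:newton}
 c_a=\Bigl(\prod_{b\prec a}c_b^{\binom ab}\Bigr)^{-1}f(a).
\end{equation}
Then $f(y)=\prod_{a\in M}c_a^{\binom ya}$ for all $y\in\Z^m$.
\end{lemma}

\begin{proof}
Let $f_a(y)=\bigl(\prod_{b\prec a}c_b^{\binom yb}\bigr)^{-1}f(y)$, and define
$f_\infty$ in the same way with the product over all of $M$. We have
$\binom bb=1$, and $\binom b{b'}=0$ for $b\prec b'$. So \eqref{eq:newton}
gives $f_a(b)=1$ for $b\prec a$, and $f_\infty(b)=1$ for all $b\in M$.

If $c_b\in\gamma_{|b|}$ for all $b\prec a$, then $f_a$ is polynomial, and
$c_a=f_a(a)\in\gamma_{|a|}$ by \cref{lem:cube}. By induction this holds for
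all $a\in M$, so $f_\infty$ is polynomial. Since $\gamma_{d+1}=1$,
\cref{lem:cube} and induction on $|a|$ now give $f_\infty(a)=1$ for all
$a\in\N^m$. As $G$ is finite, $f_\infty$ is periodic in each variable. Hence
$f_\infty=1$ on $\Z^m$.
\end{proof}

\subsection{The main lemma}

For group elements $u_1,\ldots,u_m$ and $x\in\Z^m$ we abbreviate
$u_1^{x_1}\cdots u_m^{x_m}$ by $u^x$. Put
$\rho=d!\cdot\operatorname{lcm}\{1,\ldots,n\}$. Every prime power dividing
$\rho$ is at most $d!\,n$, and $g^\rho=1$ for all $g\in\Sym(n)$.

\begin{lemma}\label{lem:main}
Let $e\in[0,d]$ and $D=(d+2)^e$. Suppose that $u_1,\ldots,u_m\in\Sym(n)$
generate a $d$-step nilpotent group $G$ with $G^{(e)}=1$. In time $\poly(m,n)$
one can compute a set $\mathcal P\subseteq\rho^{-D}\Z[x_1,\ldots,x_m]$ of
polynomials of degree at most $D$ such that, for all $x\in\Z^m$,
\[
 u^x=1\quad\Longleftrightarrow\quad\forall P\in\mathcal P:\ P(x)\in\Z.
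\]
\end{lemma}

\begin{proof}
We use induction on $e$. For $e=0$ take $\mathcal P=\emptyset$. Now let
$e\ge1$. The map $x\mapsto u^xG'$ is a homomorphism from $\Z^m$ to $G/G'$, and
its kernel $L$ contains $\rho\Z^m$. Let $B$ be a matrix whose columns form a
basis of $L$. Then $\rho B^{-1}$ is an integer matrix.

The map $f(y)=u^{By}$ is polynomial and takes its values in $G'$. Hence the
elements $c_a$ from \eqref{eq:newton} lie in $G'$. By induction we obtain a
set $\mathcal P'$ for the list $(c_a)_{a\in M}$, with bound $D'=(d+2)^{e-1}$.
Let $x\in\Z^m$ and $y=B^{-1}x$. Since $u^x=1$ implies $x\in L$,
\cref{lem:newton} shows that
\[
 u^x=1\quad\Longleftrightarrow\quad
 y\in\Z^m\ \text{ and }\ \prod_{a\in M}c_a^{\binom ya}=1.
\]
We therefore let $\mathcal P$ consist of the $m$ entries of $B^{-1}x$ and the
polynomials
\[
 P'\Bigl(\tbinom{B^{-1}x}{a}_{a\in M}\Bigr)\qquad(P'\in\mathcal P').
\]
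Each $\binom{B^{-1}x}{a}$ has degree at most $d$ and lies in
$\rho^{-(d+1)}\Z[x]$, because $\prod_i a_i!$ divides $d!$. So the members of
$\mathcal P$ have degree at most $dD'\le D$, and their denominators divide
$\rho^{D'+(d+1)D'}=\rho^D$.

To compute $B$, let $H\le G\times(\Z/\rho\Z)^m$ be generated by the pairs
$(u_j,\mathbf e_j)$, where $\mathbf e_j$ is the $j$-th standard basis vector.
With the cycle representation of the second factor, $H$ is a permutation group
of polynomial degree. Since $H'=G'\times\{0\}$, its elements are the pairs
$(u^xc,\,x\bmod\rho)$ with $x\in\Z^m$ and $c\in G'$. The pointwise stabilizer
of $[1,n]$ in $H$ is thus $\{1\}\times(L/\rho\Z^m)$. Lifts of its generators
and the vectors $\rho\mathbf e_j$ generate $L$, and we obtain $B$ by
\cref{sec:groups}.

The $c_a$ are computed from \eqref{eq:newton} by repeated squaring. Inverting
$B$ and composing polynomials of constant degree take polynomial time, and the
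recursion has constant depth.
\end{proof}

\subsection{The reduction to abelian permutation groups}

\begin{theorem}\label{thm:nilpotent}
For each fixed $d\ge1$, the problem $\pSSS[\NilPG d]$ is fpt-reducible to
$\pSSS[\SolPG1]$, and hence belongs to $\W[2]$.
\end{theorem}

\begin{proof}
Consider an instance $g_1,\ldots,g_m,h,k$. After a membership test we may
assume that $h\in\langle g_1,\ldots,g_m\rangle$. Apply \cref{lem:main} with
$e=d$ to the list $g_1,\ldots,g_m,h^{-1}$. Put $D=(d+2)^d$, $q=\rho^D$ and
$V=(\Z/q\Z)^{\mathcal P}$. In the integer polynomials $qP$ ($P\in\mathcal P$),
set $x_{m+1}=1$, replace every positive power of $x_i$ by $x_i$, and let
$v_S\in V$ be the vector of the coefficients of $\prod_{i\in S}x_i$. For
$I\subseteq[1,m]$ let $\mathcal S(I)=\{S\subseteq I:1\le|S|\le D\}$.
Evaluation at the indicator vector of $I$ gives
\begin{equation}\label{eq:linearized}
 \prod_{i\in I}g_i=h\quad\Longleftrightarrow\quad
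 \sum_{S\in\mathcal S(I)}v_S=-v_\emptyset,
\end{equation}
where the product is taken in increasing order.

If $|I|=k$, then $\mathcal S(I)$ has $\ell=\sum_{s=1}^D\binom ks$ members, and
each $i\in I$ lies in $\mu=\sum_{s=1}^D\binom{k-1}{s-1}$ of them. The new
instance has parameter $\ell$, target $(-v_\emptyset,k,0)$ and, for each
$S\in\mathcal S([1,m])$, the list entry
\[
 w_S=\Bigl(v_S,\ \mathbf 1[|S|=1],\
 \bigl(\mathbf 1[i\in S]-\mu\cdot\mathbf 1[S=\{i\}]\bigr)_{i\in[1,m]}\Bigr)
 \ \in\ V\times(\Z/(\ell+1)\Z)^{1+m}.
\]
Let $\mathcal F\subseteq\mathcal S([1,m])$ have size $\ell$, and put
$I=\{i:\{i\}\in\mathcal F\}$. The sum $\sum_{S\in\mathcal F}w_S$ agrees with
the target in the last two components if and only if
\begin{equation}\label{eq:incidences}
 |I|=k\quad\text{and}\quad
 |\{S\in\mathcal F:i\in S\}|=\mu\cdot\mathbf 1[i\in I]\ \text{ for all }i\in[1,m].
\end{equation}
Here congruence modulo $\ell+1$ is equality, as all sides lie in $[0,\ell]$.
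Condition \eqref{eq:incidences} forces $\mathcal F\subseteq\mathcal S(I)$, and
hence $\mathcal F=\mathcal S(I)$ by cardinality. Conversely, $\mathcal S(I)$
satisfies \eqref{eq:incidences} for every $k$-element set $I$. By
\eqref{eq:linearized}, the two instances are equivalent.

Every prime power dividing $q$ is at most $(d!\,n)^D$, and
$\ell\le(k+1)^D$. The cycle representation therefore turns the new instance,
in polynomial time, into one over an abelian permutation group. Membership in
$\W[2]$ follows from \cref{thm:solvable}.
\end{proof}

\section{W[2]-hardness for nilpotent permutation groups}

In \textsc{Set Cover} we are given sets $S_1,\ldots,S_m\subseteq U$ and a
parameter $k\in[1,m]$, and ask whether at most $k$ of the sets cover $U$. It
contains \textsc{Dominating Set} as a special case and is thus $\W[2]$-hard
\cite{DF95a}.

\begin{theorem}\label{thm:hardness}
$\pF_\le[\mathsf{NilPG}]$ is $\W[2]$-hard, even if the input permutations
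generate a $2$-group.
\end{theorem}

\begin{proof}
Given an instance of \textsc{Set Cover}, put $q=2^{k+1}$ and take a new
element $*\notin U$. The domain consists of disjoint copies of $\Z/q\Z$: a
copy $Z_u$ for each $u\in U\cup\{*\}$, and a \emph{counter} $C_i$ for each
$i\in[1,m]$. We define generators $r,s_1,\ldots,s_m$ and a target $h$, each of
which fixes all points not mentioned.
\begin{itemize}
\item $r$ acts as $x\mapsto x+1$ on $Z_u$ for every $u\in U\cup\{*\}$.
\item $s_i$ acts as $x\mapsto-x$ on $Z_u$ for every $u\in S_i$, and as
$x\mapsto x+1$ on $C_i$.
\item $h$ acts as $x\mapsto x+2^k$ on $Z_*$.
\end{itemize}
The new parameter is $k'=kq+2^k$, and the construction takes fpt-time. On each
copy, all these permutations have the form $x\mapsto\pm x+c$. So they lie in a
direct power of the dihedral group of order $2q$, which is a finite $2$-group
and hence nilpotent.

Suppose that $h$ is the value of a word of length at most $k'$. Since $h$ is
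trivial on the counters, each $s_i$ that occurs in the word occurs at least
$q$ times. As $k'<(k+1)q$, at most $k$ different $s_i$ occur. The
corresponding sets cover $U$. Indeed, if they all missed some $u\in U$, then
every letter of the word would act on $Z_u$ as it does on $Z_*$, but $h$ does
not.

Conversely, suppose that there is a cover. Since $k\le m$, we may write it as
$S_{i_1},\ldots,S_{i_k}$ with distinct indices. Define words
\[
 w_0=r,\qquad w_p=(w_{p-1}s_{i_p})^2\quad(p\in[1,k]).
\]
On $Z_*$, the word $w_k$ acts as $r^{2^k}$, that is, as $h$. Now let
$u\in U$ and choose $p$ with $u\in S_{i_p}$. The word $w_{p-1}$ is $r$ or a
square, so it acts on $Z_u$ as a translation. Hence $w_{p-1}s_{i_p}$ acts as a
reflection, and $w_p$ is trivial on $Z_u$. So are $w_{p+1},\ldots,w_k$,
because every $s_i^2$ is trivial on $Z_u$.

The word $w_k$ contains $2^k$ copies of $r$ and $2^{k-p+1}$ copies of
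$s_{i_p}$. For each $p\in[1,k]$, append $q-2^{k-p+1}$ consecutive copies of
$s_{i_p}$. This number is even, so the action on the sets $Z_u$ does not
change, while the action on all counters becomes trivial. The resulting word
has length $k'$ and value $h$.
\end{proof}

\section{Open problems}

The questions raised in \cite{Loh26} are not settled by our arguments.
\begin{itemize}
\item Does $\pSSS[\Z]$ belong to $\W[1]$ unconditionally? Our formula needs a
conjunction over all scales $2^p$, and their number is not bounded in terms of
$k$.
\item Does subset sum for all permutation groups, or for all nilpotent ones,
belong to a fixed level of the $\W$-hierarchy? Both of our inductions require
a constant number of steps.
\end{itemize}

\section{Disclosure of AI use}

The proofs and the text of this paper were produced by the AI system Claude.

\end{document}
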